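\documentclass{article}
\usepackage{amsfonts,amsmath,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hs}{{*}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title{On the Generic Nondegeneracy of Constant Mean Curvature Surfaces of
Genus Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for almost every choice of the forces carried by the ends,
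every Alexandrov-immersed constant mean curvature surface of genus zero in
$\R^3$ with those forces is nondegenerate: it has no $L^2$ Jacobi field. We
assume no symmetry and no bound on the necksizes. The exceptional set is a
cone, so the condition involves only the directions and ratios of the forces.
The proof conjugates a decaying Jacobi field into one that displaces the ends,
and a spinor inequality on the enclosed three-manifold shows that the
displacements cannot always be trivial. The same method shows that all
four-ended genus zero surfaces with tetrahedral symmetry are nondegenerate,
and that the $L^2$ kernel of a coplanar surface of genus $g$ has dimension at
most $3g$.
\end{abstract}

\section{Introduction}

A surface of constant mean curvature is a critical point of area under a
volume constraint. Whether this critical point is degenerate governs both the
local structure of the moduli space and the use of the surface in gluing
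constructions. For complete surfaces of genus zero whose ends lie in a plane,
the question has been settled with the help of a reflection symmetry. In this
paper we study surfaces of genus zero which need have no symmetry at all.

We write CMC for an immersion $f:\Sigma\to\R^3$ with $\Delta f=2\nu$, where
$\nu$ is a unit normal. It is {\em Alexandrov-immersed} if its ends are
embedded and $f$ extends to a proper immersion of a three-manifold $W$ with
$\del W=\Sigma$, into which $\nu$ points. All our surfaces are connected,
CMC, Alexandrov-immersed and of finite topology. Such a surface is a
{\em $k$--unduloid} if it has genus zero and $k\geq3$ labeled ends
$E_1,\dots,E_k$. We denote the space of $k$--unduloids by $\calM$, and do not
identify congruent ones.

Korevaar, Kusner and Solomon \cite{KKS} showed that each end $E_i$ converges
exponentially to a Delaunay unduloid. The end carries a {\em force} $F_i$,
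which points along its axis and has length $n_i(1-n_i/2\pi)$, where
$n_i\in(0,\pi]$ is the necksize. The forces balance, so $F=(F_1,\dots,F_k)$
lies in the $(3k-3)$--dimensional space
$$\F=\{F\in(\R^3)^k : F_1+\dots+F_k=0\}.$$
A {\em Jacobi field} is a solution of
$$\calL u:=\Delta u+|A|^2u=0,$$
where $A$ is the shape operator. It is {\em tempered} if it grows more slowly
than every exponential along the ends.

\begin{defn}
Let $\calV$ be the space of $L^2$ Jacobi fields on $\Sigma$. The surface is
nondegenerate if $\calV=\{0\}$.
\end{defn}

Kusner, Mazzeo and Pollack \cite{KMP} proved that $\calM$ is locally a
real-analytic variety, and that it is a manifold of dimension $3k$ near each
nondegenerate surface. Nondegeneracy is known for surfaces obtained from
certain gluing constructions \cite{MP,MPP,R}. Korevaar, Kusner and Ratzkin
\cite{KKR} proved it for almost all triunduloids, and bounded $\dim\calV$ for
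{\em coplanar} $k$--unduloids, whose axes lie in a plane. Together with
Gro\ss e-Brauckmann and Sullivan, they then showed that all coplanar
$k$--unduloids are nondegenerate \cite{GKKRS}. Both proofs depend on the
mirror symmetry of a coplanar surface, as does the classification
\cite{GKS1,GKS2}, and both papers ask what can be said without it.

For compact surfaces with boundary, Sard's theorem gives nondegeneracy for
generic boundary data \cite{W}, because a Jacobi field is detected by its
Cauchy data on the boundary. That argument breaks down here. An $L^2$ Jacobi
field has no effect on the asymptotic unduloids, so it pairs to zero with
every variation of the data at infinity. Nothing in the general theory
prevents the surfaces over an open set of data from all being degenerate. Our
main theorem says that this does not happen in genus zero.

\begin{thm}\label{main-thm}
For each $k\geq3$ there is a cone $\calN\subset\F$ of measure zero such that
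every $k$--unduloid whose forces lie outside $\calN$ is nondegenerate.
\end{thm}

Here a cone is a set invariant under multiplication by positive numbers. Thus,
once the directions and ratios of the forces are generic, the theorem covers
all necksizes and every component of $\calM$.

\begin{cor}\label{moduli-cor}
\begin{itemize}
\item[(a)] Let $F\notin\calN$. The $k$--unduloids whose forces are positive
multiples of $F$ form a real-analytic manifold (possibly empty) of dimension
$4$, so that one dimension remains after translations. Near each of them
$\calM$ is a manifold of dimension $3k$, and every tempered Jacobi field is
the velocity of a path in $\calM$.
\item[(b)] For almost every $F\in\F$, the forces are local coordinates on
$\calM$, modulo translations, near every $k$--unduloid with forces $F$.
\end{itemize}
\end{cor}

Theorem \ref{main-thm} follows from a criterion that applies to an individual
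surface. Each Jacobi field $v$ determines a first variation $\dot F(v)\in\F$
of the forces (see Section \ref{notation}).

\begin{thm}\label{criterion}
Let $\Sigma$ be a $k$--unduloid with forces $F$. If $F$ and the vectors
$\dot F(v)$, for $v$ tempered, together span $\F$, then $\Sigma$ is
nondegenerate.
\end{thm}

The method also answers two specific questions from the last section of
\cite{KKR}. Every $4$--unduloid with tetrahedral symmetry is nondegenerate
(Theorem \ref{tetra-thm}), and a coplanar surface of genus $g$ has
$\dim\calV\leq3g$ (Theorem \ref{genus-thm}). For $g=0$ this gives a short new
proof of the nondegeneracy theorem of \cite{GKKRS}.

We do not prove that every $k$--unduloid is nondegenerate. Nor do we prove
that the nondegenerate ones are dense in $\calM$, since the forces of a whole
component might lie in $\calN$.

Our main tool is a conjugation of Jacobi fields. For $u\in\calV$, the first
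variation of the force one-form has a primitive $Y:\Sigma\to\R^3$, and
$\la Y,\nu\ra$ is a new Jacobi field. It translates each end by the limit of
$Y$ on that end, so it can be seen from infinity even though $u$ cannot. Under
the hypothesis of Theorem \ref{criterion}, two conservation laws force these
translations to agree. Conjugation then maps $\calV$ to itself, and has an
eigenvector if $\calV\neq\{0\}$. The square root of an eigenvector is a
decaying solution of a Dirac equation, which we exclude by working in $W$.

The conjugation inverts the one introduced in \cite{KKR} (see Appendix
\ref{cousin-app}). It is the CMC analogue of the conjugate Jacobi function on
a minimal surface \cite{MR,CR}, and is closely related to the recursion of
Pinkall and Sterling \cite{PS}; see also \cite{EP}. The spinor inequality is a
noncompact version of an estimate of Hijazi, Montiel and Zhang \cite{HMZ},
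proved with a chiral boundary condition as in \cite{HM}.

Section \ref{notation} collects notation and the results we quote. Section
\ref{conj-sec} constructs the conjugate field and proves the conservation
laws. Section \ref{spin-sec} rules out eigenvectors. The three statements
above are proved in Section \ref{proof-sec}, and Section \ref{questions}
treats the symmetric surfaces and lists some open questions.

\section{Notation and conventions}\label{notation}

We orient $\Sigma$ so that $JX=\nu\times X$ is its complex structure, and write
$\hs\alpha=\alpha\circ J$ for a one-form $\alpha$. Then
$d\hs du=-\Delta u\,da$, where $da$ is the area form. Tangent vectors are
identified with their images in $\R^3$, so an endomorphism of $T\Sigma$ is also
an $\R^3$-valued one-form. With this convention, and since
$\operatorname{tr}A=2$,
\begin{equation}\label{basic}
\hs df=J,\qquad d\nu=-A,\qquad AJ+JA=2J.
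\end{equation}
The components of $\nu$ are Jacobi fields. The inner product $\la\cdot,\cdot\ra$
is extended complex-bilinearly.

By \cite{KKS}, each end is the normal graph over an unduloid of a function
which decays exponentially with all its derivatives. We give the end the
coordinates $(t,\theta)\in[0,\infty)\times\R/2\pi\mathbb{Z}$ in which this
unduloid has metric $r(t)^2(dt^2+d\theta^2)$, where $r$ is the distance to the
axis. As in \cite{KKR}, we write $a\simeq b$ on $E_i$ if $a-b$ and its
derivatives decay exponentially there. We will need a definite rate of decay
for $L^2$ fields. The following standard estimate is proved in Appendix
\ref{decay-app}.

\begin{lemma}\label{decay}
If $u\in\calV$, then $u$ and its derivatives are $O(e^{-5t/4})$ on each end.
\end{lemma}

The $\R^3$-valued one-form
$$\varphi=(\nu+f)\times df$$
is closed, because $d\hs df=-2\nu\,da$ and $d(f\times df)=2\nu\,da$. The force
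$F_i$ is the period of $\varphi$ around $\del E_i$, oriented as the boundary of
the end. For a Jacobi field $v$, put
\begin{equation}\label{beta}
\beta_v=\nu\,\hs dv-v\,\hs d\nu=\nu\,\hs dv+vAJ,\qquad
\dot F_i(v)=\int_{\del E_i}\beta_v .
\end{equation}
The form $\beta_v$ is closed, since $d\beta_v=-(\calL v)\,\nu\,da$.

\begin{lemma}\label{force-var}
If a family of CMC surfaces has normal velocity $v$, then the derivative of
$F_i$ is $\dot F_i(v)$.
\end{lemma}

{\bf Proof}: Reparameterization does not change periods, so we may assume
$\dot f=v\nu$ and $\dot\nu=-\nabla v$. Then
$$\dot\varphi-d\big((\nu+f)\times\dot f\,\big)
=\dot\nu\times df+\dot f\times(2\,df+d\nu)
=\nu\,\hs dv+v(2J-JA),$$
which equals $\beta_v$ by (\ref{basic}).
\hfill$\square$
\vskip .1in

In particular, the Killing field $v=\la b\times f+c,\nu\ra$ has
$\dot F_i(v)=b\times F_i$.

We use the following facts from \cite{KMP}; see also \cite{GKKRS} for their
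formulation for Alexandrov-immersed surfaces.
\begin{itemize}
\item[(M1)] The space $\calV$ is finite-dimensional.
\item[(M2)] The space $\calM$ is second countable, and is locally parameterized
by a finite-dimensional real-analytic variety. The immersions depend
analytically on the parameter, and the normal velocity of a smooth path in
such a variety is a tempered Jacobi field.
\item[(M3)] Near a nondegenerate surface, $\calM$ is a real-analytic manifold of
dimension $3k$, and every tempered Jacobi field is the normal velocity of a
path in $\calM$.
\end{itemize}

\section{Existence of the conjugate field}\label{conj-sec}

The first proposition is local, and holds in any genus.

\begin{prop}\label{conj-prop}
Let $u$ be a Jacobi field, and let $Y:\Sigma\to\R^3$ satisfy $dY=\beta_u$.
Write $Y=\hat u\,\nu+T$ with $T$ tangent. Then $\hat u$ is a Jacobi field, and
\begin{equation}\label{conj-eqn}
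\nabla T=A(\hat u+uJ),\qquad d\hat u=\hs du-\la AT,\cdot\,\ra .
\end{equation}
\end{prop}

{\bf Proof}: The two equations are the tangential and normal parts of
$dY=\nu\,\hs du+uAJ$. Next, $\hs dY=u\,d\nu-\nu\,du$, so
$d\hs dY=2\,du\wedge d\nu$ and $\Delta Y$ is tangent. Also
$\la dY,d\nu\ra=-u\operatorname{tr}(A^2J)=0$. Therefore
$$\Delta\hat u=\la\Delta Y,\nu\ra+2\la dY,d\nu\ra+\la Y,\Delta\nu\ra
=-|A|^2\hat u .$$
\hfill$\square$

\begin{defn}
We call $Y$ a potential of $u$, and $\hat u=\la Y,\nu\ra$ the corresponding
conjugate of $u$.
\end{defn}

A potential is unique up to a constant, so the conjugate is unique up to a
translation field. For the rest of this section, $\Sigma$ is a $k$--unduloid.

\begin{lemma}\label{asymp}
Suppose $u$ is a Jacobi field with $u\simeq\la a_i,\nu\ra$ on each $E_i$, where
$a_i\in\R^3$. Then $u$ has a potential, and there are $Y_i\in\R^3$ such that
$$Y\simeq a_i\times(\nu+2f)+Y_i,\qquad
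\hat u\simeq\la 2a_i\times f+Y_i,\nu\ra\qquad\mbox{on }E_i .$$
If $u\in\calV$ and we take $a_i=0$, then $Y-Y_i=O(e^{-5t/4})$ on $E_i$.
\end{lemma}

{\bf Proof}: By (\ref{basic}), $\nu\times\hs d\nu=-JAJ=d(\nu+2f)$. Hence for
constant $a$,
$$\beta_{\la a,\nu\ra}=a\times(\nu\times\hs d\nu)=d\big(a\times(\nu+2f)\big).$$
So on $E_i$ the closed form $\beta_u-d(a_i\times(\nu+2f))$ decays
exponentially. Its period must vanish, and its primitive converges
exponentially to a constant. Since $\Sigma$ has genus zero, the loops around
the ends generate its homology, so $\beta_u$ is exact on $\Sigma$. The last
assertion follows from Lemma \ref{decay}.
\hfill$\square$

\begin{lemma}\label{green}
If $u$ is as in Lemma \ref{asymp} and $v$ is a tempered Jacobi field, then
$$\sum_i\la a_i,\dot F_i(v)\ra=0 .$$
\end{lemma}

{\bf Proof}: The form $u\,\hs dv-v\,\hs du$ is closed, so its periods around the
ends sum to zero. On $E_i$ it differs from $\la a_i,\beta_v\ra$ by a closed
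form which decays exponentially, and therefore has no period.
\hfill$\square$
\vskip .1in

We can now state the two conservation laws. The second is the reason that the
exceptional set in Theorem \ref{main-thm} is a cone.

\begin{prop}\label{laws}
Let $u\in\calV$, and let $Y_1,\dots,Y_k$ be the limits of a potential of $u$
on the ends. Then for every tempered Jacobi field $v$,
$$\sum_i\la Y_i,\dot F_i(v)\ra=0,\qquad\mbox{and also}\qquad
\sum_i\la Y_i,F_i\ra=0 .$$
\end{prop}

{\bf Proof}: Since $\hat u\simeq\la Y_i,\nu\ra$ on $E_i$, the first identity is
Lemma \ref{green} applied to $\hat u$.

For the second, we claim that the one-form
$$\la Y,\varphi\ra+u\,\la f,df\ra$$
is closed. At a given point let $e_1,e_2=Je_1$ be orthonormal principal
directions, with principal curvatures $\kappa_1,\kappa_2$, and put
$u_j=du(e_j)$. Then
$$dY(e_1)=u_2\nu+u\kappa_2e_2,\qquad dY(e_2)=-u_1\nu-u\kappa_1e_1 .$$
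The vector $\varphi(e_j)=(\nu+f)\times e_j$ is perpendicular to $e_j$, and
$\varphi$ is closed, so
$$d\la Y,\varphi\ra(e_1,e_2)
=u_2\la\nu,f\times e_2\ra+u_1\la\nu,f\times e_1\ra
=u_2\la f,e_1\ra-u_1\la f,e_2\ra .$$
This is the negative of $d(u\la f,df\ra)(e_1,e_2)$, which proves the claim.

On $E_i$ we have $|f|=O(1+t)$, while $u\simeq0$ and $Y\simeq Y_i$. Thus the
period of our form around $E_i$ is $\la Y_i,F_i\ra$, and these periods sum to
zero.
\hfill$\square$

\section{Spinors and self-conjugate fields}\label{spin-sec}

Let $\Sigma$ be a $k$--unduloid. Its ends are conformally punctured discs, so
we can identify it with $\C\setminus\{p_1,\dots,p_{k-1}\}$, with coordinate
$z=x+iy$ and metric $\rho^2|dz|^2$. Let $z_i=z-p_i$ for $i<k$, and $z_k=1/z$.
Far out on $E_i$, the map $e^{-t-i\theta}\mapsto z_i$ is quasiconformal with
dilatation as close to $1$ as we please. The H\"older continuity of
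quasiconformal maps therefore gives
\begin{equation}\label{qc}
|z_i|^{-1}=O(e^{9t/8})\qquad\mbox{on }E_i .
\end{equation}

\subsection{An inequality for spinors}

We recall the spinor representation of $f$ (see \cite{F}). Let
$\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, so that
$\sigma_j\sigma_l=\delta_{jl}+i\sum_m\varepsilon_{jlm}\sigma_m$, and put
$X=f\cdot\sigma=\sum f_j\sigma_j$. For a column vector
$\psi=(\psi_1,\psi_2)$, let $\psi^\perp=(-\bar\psi_2,\bar\psi_1)$, and let
$\psi^\dagger$ be the conjugate transpose.

Since $f$ is a conformal immersion, $X_z$ is nilpotent and nonzero. So there
is a $\C^2$-valued function $\psi$, defined up to sign, with
$$X_z=\psi\,(\psi^\perp)^\dagger,\qquad X_{\bar z}=\psi^\perp\psi^\dagger .$$
Computing $X_x^2$ and $X_xX_y$ gives
$$\rho=|\psi|^2,\qquad
\rho\,\nu\cdot\sigma=\psi^\perp(\psi^\perp)^\dagger-\psi\psi^\dagger .$$
Thus $\psi$ and $\psi^\perp$ span the eigenspaces of $\nu\cdot\sigma$, and the
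CMC equation $X_{z\bar z}=\frac12\rho^2\,\nu\cdot\sigma$ becomes
\begin{equation}\label{dirac}
\psi_{\bar z}=\frac\rho2\,\psi^\perp .
\end{equation}

By a {\em spinor} we mean a smooth complex function $s$ on the universal cover
of $\Sigma$ which changes by the same signs as $\psi$ under deck
transformations. It has {\em finite energy} if $\rho|s|^2$ and
$\rho^{-1}|s_{\bar z}|^2$ are integrable over $\Sigma$ with respect to
$dx\,dy$. In that case we set
$$\calQ(s)=\int_\Sigma\left(\frac4\rho\,|s_{\bar z}|^2-\rho|s|^2\right)dx\,dy .$$

\begin{prop}\label{spin-ineq}
Every nonzero spinor of finite energy has $\calQ(s)>0$.
\end{prop}

We give $W$ the flat metric and the orientation pulled back from $\R^3$, and
let $D=\sum\sigma_j\del_j$ act on functions $\Phi:W\to\C^2$. The boundary
values of $\Phi$ are described by the two spinors
$$s=(\psi^\perp)^\dagger\Phi,\qquad w=\psi^\dagger\Phi,\qquad
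\mbox{with}\quad |s|^2+|w|^2=\rho|\Phi|^2 .$$

\begin{lemma}\label{reilly}
If $\Phi$ is smooth and compactly supported in $W$, then
$$\int_W\big(|D\Phi|^2-|\nabla\Phi|^2\big)
=\int_\Sigma\big(4\operatorname{Re}(\bar w\,s_{\bar z})
+\rho|s|^2+\rho|w|^2\big)\,dx\,dy .$$
\end{lemma}

{\bf Proof}: Extend $X$ to $W$, and let $\omega=i\,\Phi^\dagger dX\wedge d\Phi$.
The multiplication rule for the $\sigma_j$ shows that $d\omega$ is
$|\nabla\Phi|^2-|D\Phi|^2$ times the volume form. On $\Sigma$, equation
(\ref{dirac}) gives
$$(\psi^\perp)^\dagger\Phi_{\bar z}=s_{\bar z}+\frac\rho2\,w,\qquad
\psi^\dagger\Phi_z=w_z-\frac\rho2\,s,$$
and so
$$\omega=i\,\Phi^\dagger(X_z\Phi_{\bar z}-X_{\bar z}\Phi_z)\,dz\wedge d\bar z
=\big(2\bar w\,s_{\bar z}-2\bar s\,w_z+\rho|s|^2+\rho|w|^2\big)\,dx\wedge dy .$$
Since $\nu$ points into $W$, the boundary orientation of $\Sigma$ is opposite
to $dx\wedge dy$. Apply Stokes' theorem, and integrate the term $\bar s\,w_z$
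by parts.
\hfill$\square$

\begin{lemma}\label{dense}
The fields $D\Psi$, where $\Psi$ is smooth, compactly supported and parallel to
$\psi$ along $\Sigma$, are dense in $L^2(W,\C^2)$.
\end{lemma}

{\bf Proof}: Suppose $\Theta\in L^2$ is orthogonal to all of them. Then
$\Theta$ is a weak solution of $D\Theta=0$ with the adjoint boundary condition
$\psi^\dagger\Theta=0$. This condition prescribes an eigenspace of
$\nu\cdot\sigma$, and is a local elliptic boundary condition for $D$. Hence
$\Theta$ is smooth up to the boundary \cite[Section 7]{BB}; the assertion is
local, so the noncompactness of $\Sigma$ plays no role.

Since $f$ is proper on $W$, there are compactly supported cutoffs $\eta_R$,
equal to $1$ where $|f|\leq R$, with $|\nabla\eta_R|\leq C/R$. Lemma
\ref{reilly} with $w=0$ gives
$$\int_W|\nabla(\eta_R\Theta)|^2+\int_\Sigma|\eta_R\Theta|^2\,da
=\int_W|\nabla\eta_R|^2|\Theta|^2\longrightarrow0 .$$
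So $\Theta$ is constant and vanishes on $\Sigma$.
\hfill$\square$
\vskip .1in

{\bf Proof of Proposition \ref{spin-ineq}}: First let $s$ have compact support.
Choose a compactly supported $\Phi_0$ with $(\psi^\perp)^\dagger\Phi_0=s$ on
$\Sigma$. By Lemma \ref{dense}, we can modify $\Phi_0$, without changing $s$,
to obtain compactly supported $\Phi_n$ with $D\Phi_n\to0$ in $L^2$. Completing
the square in $w$ in Lemma \ref{reilly} gives
$$\int_W|\nabla\Phi_n|^2\leq\calQ(s)+\int_W|D\Phi_n|^2 .$$
Let $K\subset\Sigma$ be a compact connected smooth domain. The Poincar\'e and
trace inequalities on a connected neighborhood of $K$ in $W$ bound
$\min_c\int_K|\Phi_n-c|^2\,da$ by $C_K\int_W|\nabla\Phi_n|^2$. Letting
$n\to\infty$, we get
\begin{equation}\label{remainder}
\min_{c\in\C^2}\int_K\rho\,\big|s-(\psi^\perp)^\dagger c\big|^2\,dx\,dy
\leq C_K\,\calQ(s).
\end{equation}
If $s$ only has finite energy, then $\calQ(\eta_Rs)\to\calQ(s)$, so
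(\ref{remainder}) still holds.

Thus $\calQ(s)\geq0$. If $\calQ(s)=0$, then $s=(\psi^\perp)^\dagger c$ on each
$K$. The vector $c$ does not depend on $K$, because $\nu$ is not constant on
any open set. By (\ref{dirac}),
$$\rho|s|^2+\frac4\rho\,|s_{\bar z}|^2=\rho^2|c|^2 .$$
The left side is integrable and $\Sigma$ has infinite area, so $c=0$ and $s=0$.
\hfill$\square$

\subsection{Self-conjugate Jacobi fields}

\begin{defn}
A complex Jacobi field $u$ with potential $Y$ is self-conjugate, with
eigenvalue $\zeta\in\C$, if $\hat u=\zeta u$.
\end{defn}

For such a field, the system (\ref{conj-eqn}) closes up:
\begin{equation}\label{self}
\nabla T=uA(\zeta+J),\qquad(\zeta-\hs)\,du=-\la AT,\cdot\,\ra .
\end{equation}

\begin{lemma}\label{self-lemma}
Let $(u,T)$ and $(u',T')$ solve (\ref{self}) with the same $\zeta$.
\begin{itemize}
\item[(a)] The function $\la T,T'\ra+(1+\zeta^2)uu'$ is constant.
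\item[(b)] If $\zeta\neq\pm i$, then $(u,T)$ is determined by its value at any
one point.
\item[(c)] If $\zeta=\pm i$ and $T$ is bounded, then $u=0$.
\end{itemize}
Parts (a) and (b) hold in any genus.
\end{lemma}

{\bf Proof}: Since $\hs\hs=-1$,
$$d\la T,T\ra=2u\,(\zeta+\hs)\la AT,\cdot\,\ra=-2(1+\zeta^2)\,u\,du,$$
and (a) follows by polarization. If $\zeta\neq\pm i$, then $\zeta-\hs$ is
invertible, so (\ref{self}) is a linear ODE along every curve. This proves (b).

For (c) we may assume $\zeta=i$, after complex conjugation. Since
$Jf_{\bar z}=-if_{\bar z}$, we have $\nabla_{\bar z}T=0$, so the $(1,0)$ part
of $T$ is a holomorphic vector field. It is bounded and $\Sigma$ is complete,
so it generates a flow of conformal automorphisms. A sphere with $k\geq3$
punctures has no such flow, so this vector field vanishes. But the $(1,0)$
part of $\nabla_zT=2iuAf_z$ is $2iuf_z$, and hence $u=0$.
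\hfill$\square$

\begin{prop}\label{no-self}
Let $u\in\calV\otimes\C$ have a potential which tends to zero on every end. If
$u$ is self-conjugate, then $u=0$.
\end{prop}

{\bf Proof}: Suppose $u\neq0$. By Lemma \ref{self-lemma}, $\zeta\neq\pm i$, the
pair $(u,T)$ never vanishes, and
\begin{equation}\label{null}
\la T,T\ra+(1+\zeta^2)u^2=0,
\end{equation}
since the left side is constant and tends to zero on the ends. Define
$$\alpha=\frac{2\la T,f_z\ra}{\zeta-i},\qquad
\alpha'=\frac{2\la T,f_{\bar z}\ra}{\zeta+i}.$$
We have $\la Af_z,f_{\bar z}\ra=\rho^2/2$, and $f_{z\bar z}$ is normal. So
(\ref{self}) and (\ref{null}) give
$$\alpha_{\bar z}=\rho^2u=\alpha'_z,\qquad\alpha\alpha'=-\rho^2u^2 .$$
Thus $(\alpha,\alpha',\rho u)$ takes values in a quadric cone with its vertex
removed. This set is doubly covered by $\C^2\setminus\{0\}$, so there are smooth
functions $s_1,s_2$, defined up to a common sign, with
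$$\alpha=s_1^2,\qquad\alpha'=-\bar s_2^{\,2},\qquad\rho u=s_1\bar s_2 .$$
Where $u\neq0$, the equations for $\alpha$ and $\alpha'$ become
\begin{equation}\label{dirac2}
(s_1)_{\bar z}=\frac\rho2\,\bar s_2,\qquad
(s_2)_{\bar z}=-\frac\rho2\,\bar s_1 .
\end{equation}
Since $u$ is real-analytic, this set is dense, so (\ref{dirac2}) holds
everywhere.

The functions $s_1,s_2$ need not be spinors, because they may change sign
around different punctures than $\psi$ does. We correct this with a
holomorphic factor. Let $I$ be the set of $i<k$ for which the sign changes of
$(s_1,s_2)$ and $\psi$ around $p_i$ differ, and put
$$h=\prod_{i\in I}(z-p_i)^{m_i},\qquad m_i=\pm\frac12,$$
with the signs chosen so that $|\sum m_i|\leq\frac12$. The loops around
$p_1,\dots,p_{k-1}$ generate $\pi_1(\Sigma)$, so $hs_1$ and $hs_2$ are spinors.

On every end, including $E_k$, we have $|h|^2=O(|z_i|^{-1})=O(e^{9t/8})$ by
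(\ref{qc}). On the other hand,
$$\rho\,(|s_1|^2+|s_2|^2)\,dx\,dy\leq C|T|\,da,$$
and $|T|=O(e^{-5t/4})$ by Lemma \ref{asymp}. Since $5/4>9/8$ and $h$ is
holomorphic, (\ref{dirac2}) shows that both spinors have finite energy, and
that
$$\calQ(hs_1)=\int_\Sigma\rho|h|^2\big(|s_2|^2-|s_1|^2\big)\,dx\,dy
=-\calQ(hs_2).$$
Neither spinor is zero, so this contradicts Proposition \ref{spin-ineq}.
\hfill$\square$

\begin{rmk}
Apart from the asymptotics of the ends, this is the only step which uses $W$.
Some global hypothesis is to be expected here, because the immersed bubbleton
surfaces of \cite{SW} are degenerate (see \cite{GKKRS}).
\end{rmk}

\section{The proof of the main theorem}\label{proof-sec}

We first record the consequence of Section \ref{spin-sec} that we need.

\begin{prop}\label{key}
Let $\Sigma$ be a $k$--unduloid. Suppose that for every $u\in\calV$, the limits
$Y_1,\dots,Y_k$ of a potential of $u$ are all equal. Then $\calV=\{0\}$.
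\end{prop}

{\bf Proof}: Each $u\in\calV$ has a unique potential tending to zero on all the
ends. The corresponding conjugate $\hat u$ decays exponentially, so
$u\mapsto\hat u$ is a linear map from $\calV$ to itself. By (M1), if
$\calV\neq\{0\}$ then this map has an eigenvector in $\calV\otimes\C$. That is
impossible by Proposition \ref{no-self}.
\hfill$\square$
\vskip .1in

{\bf Proof of Theorem \ref{criterion}}: Let $u\in\calV$. By Proposition
\ref{laws}, the vector $(Y_1,\dots,Y_k)\in(\R^3)^k$ is orthogonal to $F$ and to
$\dot F(v)$ for all tempered $v$. It is therefore orthogonal to $\F$, which
means that $Y_1=\dots=Y_k$. Now apply Proposition \ref{key}.
\hfill$\square$
\vskip .1in

{\bf Proof of Theorem \ref{main-thm}}: A real-analytic variety is a countable
union of real-analytic submanifolds. So by (M2), $\calM$ is covered by
countably many manifolds $S_j$, along which all normal velocities are tempered.
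The forces are integrals over compact curves, so they are smooth functions on
each $S_j$, and they never vanish. Consider the maps
$$F/|F|:S_j\longrightarrow\{G\in\F:|G|=1\}.$$
By Sard's theorem, the union of their sets of critical values has measure zero
in this sphere. Let $\calN$ be the cone over that union, together with the
origin.

Suppose the forces $F$ of $\Sigma\in S_j$ lie outside $\calN$. Then $F/|F|$ is a
submersion on $S_j$ at $\Sigma$. By Lemma \ref{force-var}, this says that $F$
and the vectors $\dot F(v)$, for $v$ tangent to $S_j$, span $\F$. By Theorem
\ref{criterion}, $\Sigma$ is nondegenerate.
\hfill$\square$
\vskip .1in

{\bf Proof of Corollary \ref{moduli-cor}}: Let the forces of $\Sigma$ lie outside
$\calN$. By (M3), $\calM$ is a $3k$--manifold near $\Sigma$ and all tempered
fields are velocities. The map $F/|F|$ is a submersion on $\calM$ at $\Sigma$,
because its restriction to $S_j$ is. Its target has dimension $3k-4$, which
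proves (a).

For (b), discard also the critical values of the maps $F:S_j\to\F$. Over any
remaining value, $F$ is a submersion on $\calM$ with three-dimensional fibers.
Translations preserve the forces and give three independent Jacobi fields, so
locally the fibers are the translation orbits.
\hfill$\square$

\begin{rmk}
At the surfaces in (b), no end is cylindrical, since $|F_i|$ is largest for a
cylinder, and each necksize can be varied to first order. These surfaces
therefore meet the hypotheses for doubling along any end by the end-to-end
construction of \cite{R}, as described in \cite[Appendix C]{KKR}.
\end{rmk}

\section{Extensions and open questions}\label{questions}

Symmetric force configurations form a set of measure zero, so Theorem
\ref{main-thm} says nothing about them. In two cases the symmetry can take the
place of Sard's theorem.

\begin{thm}\label{tetra-thm}
Let $\Sigma$ be a $4$--unduloid on which the rotation group $G$ of a regular
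tetrahedron acts, with $f$ equivariant and with the ends permuted transitively.
Then $\Sigma$ is nondegenerate.
\end{thm}

{\bf Proof}: Put the center of $G$ at the origin. Each end is stabilized by a
rotation of order three, so its axis passes through the origin. The forces are
$F_i=\mu v_i$, where $\mu>0$ and the unit vectors $v_i$ are the vertices of a
regular tetrahedron.

We first claim that if a Jacobi field satisfies $u\simeq\la a_i,\nu\ra$ on each
$E_i$, then $a=(a_i)$ lies in the space
$$\calA_0=\{(c+s_iv_i):c\in\R^3,\ s_i\in\R\}.$$
This space has dimension $7$, so $c$ and the $s_i$ are determined by $a$.
Lemma \ref{green}, applied to rotation fields, shows that $a$ lies in the
$9$--dimensional space $\calA=\{a:\sum a_i\times F_i=0\}$. If $u'$ is a second
such field, then $\dot F_i(\hat u')=2a_i'\times F_i$ by Lemma \ref{asymp}. So
Lemma \ref{green} also gives
$$\Omega(a,a'):=\sum_i\la a_i,a_i'\times F_i\ra=0 .$$
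The kernel of the skew form $\Omega$ on $(\R^3)^4$ consists of the vectors
$(s_iv_i)$, and $\calA$ is the $\Omega$-orthogonal complement of the constant
vectors $(c)$. Hence $\Omega$ induces a symplectic form on the plane
$\calA/\calA_0$. The only $G$-invariant vectors in $(\R^3)^4$ are the multiples
of $(v_i)$, so $G$ fixes no nonzero vector in this plane. Since $G$ has no
nontrivial real character, the plane is irreducible. The vectors $a$ coming
from Jacobi fields define an invariant isotropic subspace of it, which must be
zero. This proves the claim.

Let $\calB\supset\calV$ be the finite-dimensional space of Jacobi fields with
$u\simeq s_i\la v_i,\nu\ra$ on $E_i$ for some $s_i\in\R$. If the ends are
cylindrical, then $\la v_i,\nu\ra\simeq0$, and we take $s_i=0$. On $E_i$ the
field $v_i\times(\nu+2f)$ is bounded, and $\la v_i\times f,\nu\ra\simeq0$. So
for $u\in\calB$, Lemma \ref{asymp} shows that $Y$ is bounded and
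$\hat u\simeq\la Y_i,\nu\ra$. By the claim, there is a unique potential with
$Y_i=s_i'v_i$. This choice defines $G$-equivariant linear maps
$$u\mapsto\hat u\in\calB,\qquad u\mapsto s'\in\R^4 .$$

Next we show that $\calB$ does not contain the three-dimensional irreducible
representation of $G$. Otherwise some eigenspace of $u\mapsto\hat u$ in
$\calB\otimes\C$ contains a three-dimensional subspace $U$. By Lemma
\ref{self-lemma}, its eigenvalue is not $\pm i$, and the values of $(u,T)$ at a
point identify $U$ with $\C^3$. Thus the constant bilinear form of Lemma
\ref{self-lemma}(a) is nondegenerate on $U$. However, the asymptotic behavior
of $(u,Y)$ on $E_1$ is determined by $(s_1,s_1')\in\C^2$. So some nonzero
$u\in U$ has $(u,Y)\simeq0$ on $E_1$. Evaluating the bilinear form far out on
$E_1$ shows that $u$ lies in its kernel, a contradiction.

The permutation representation $\R^4$ is the sum of the trivial and the
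three-dimensional representations. It follows that $s_1'=\dots=s_4'$ for every
$u\in\calB$. For $u\in\calV$, Proposition \ref{laws} gives $\sum s_i'=0$, so all
the $Y_i$ vanish. Proposition \ref{key} completes the proof.
\hfill$\square$
\vskip .1in

Now let $\Sigma$ be a noncompact coplanar surface of any genus. By \cite{KKS} it
is symmetric under the reflection $R$ in a plane containing its axes, which we
take to be horizontal. We use the following result from
\cite[Appendix B]{KKR}: every bounded Jacobi field which is odd under $R$ is a
multiple of $\nu_3$, and consequently every $u\in\calV$ is even.

\begin{thm}\label{genus-thm}
A noncompact coplanar surface of genus $g$ has $\dim\calV\leq3g$.
\end{thm}

{\bf Proof}: Let $\bar\Sigma$ be the closed surface obtained by filling in the
ends, and $\iota$ the involution induced by $R$. For $u\in\calV$, the form
$\beta_u$ has no periods around the ends, so it defines a class in
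$H^1(\bar\Sigma;\R^3)$. Since $u$ is even and $\iota$ reverses orientation,
$\iota^*\beta_u=-R\beta_u$. Both eigenspaces of $\iota^*$ on
$H^1(\bar\Sigma;\R)$ are isotropic for the cup product, so each has dimension
$g$. The class of $\beta_u$ therefore lies in a fixed space of dimension $3g$,
and it suffices to show that $u=0$ when this class vanishes.

In that case $u$ has a potential, which we may choose so that
$Y\circ\iota=-RY$. Its limits $Y_i$ on the ends are then vertical, and $\hat u$
is bounded and odd. So $\hat u$ is a multiple of $\nu_3$, and after subtracting
a vertical constant from $Y$ we have $\hat u=0$. Thus $\la Y_i,\nu\ra\simeq0$ on
$E_i$. The axis of $E_i$ is horizontal, so $Y_i=0$. Now Lemma
\ref{self-lemma}(a), with $\zeta=0$, says that $|T|^2+u^2$ is constant. It tends
to zero on the ends, so $u=0$.
\hfill$\square$
\vskip .1in

The main remaining question is whether every $k$--unduloid is nondegenerate.
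By Propositions \ref{laws} and \ref{key}, a counterexample must carry a bounded
Jacobi field that translates its ends by vectors $Y_i$, not all equal, with
$$\sum_iY_i\times F_i=0,\qquad\sum_i\la Y_i,F_i\ra=0 .$$
A weaker question is whether the forces of an entire component of $\calM$ can
lie in a set of measure zero. If they cannot, then every component contains
nondegenerate surfaces.

Corollary \ref{moduli-cor} arranges the surfaces over a generic ray of forces
into smooth curves. Does each curve reach the region of small necks, where the
constructions of \cite{Kap,MP,T} apply, or can it close up? The answer bears
on whether $\calM$ is connected.

Finally, is there a version of Theorem \ref{main-thm} in positive genus? There
an $L^2$ Jacobi field may change the forces across the handles, and then it has
no potential.

\appendix

\section{The decay of $L^2$ Jacobi fields}\label{decay-app}

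We prove Lemma \ref{decay} by separation of variables, as in \cite{KMP,MP}. On
an end, $r^2\calL$ differs from the operator
$$L_0=\del_t^2+\del_\theta^2+q(t),\qquad q=r^2(\kappa_1^2+\kappa_2^2),$$
of the asymptotic unduloid by an operator whose coefficients are
$O(e^{-\delta t})$, for some $\delta>0$. The function $q$ is periodic. The
principal curvatures of an unduloid satisfy $|\kappa_1|\leq\kappa_2\leq1/r$, so
$q\leq2$.

Let $u\in\calV$. By interior elliptic estimates, $u$ and its derivatives tend
to zero. Suppose they are $O(e^{-bt})$ for some $b\geq0$. Then
$L_0u=O(e^{-(b+\delta)t})$, and we expand $u$ in a Fourier series in $\theta$.

For the modes $j=0,\pm1$, the equation $w''+(q-j^2)w=0$ has a nonzero periodic
solution. It comes from a translation, except for $j=0$ on the cylinder, where
$q=1$. So the Floquet multipliers have modulus one, all solutions grow at most
linearly, and no nonzero solution tends to zero. Variation of parameters from
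$t=\infty$ shows that these modes of $u$ are $O(e^{-(b+\delta)t})$.

Let $m(t)$ be the $L^2(d\theta)$ norm of the sum of the other modes. Since
$j^2-q\geq2$ for $|j|\geq2$, we have $m''\geq2m-Ce^{-(b+\delta)t}$ wherever
$m>0$. Put $b'=\min(b+\delta,5/4)$. Since $(b')^2<2$ and $m\to0$, the maximum
principle gives $m=O(e^{-b't})$. By elliptic estimates, $u$ and its derivatives
are $O(e^{-b't})$. After finitely many such steps we reach $b=5/4$.
\hfill$\square$

\section{Comparison with the conjugate cousin field}\label{cousin-app}

In our notation, the construction of \cite{KKR} takes a Jacobi field $v$ to
$\la\epsilon,\nu\ra$, where $\epsilon$ solves the linearized cousin equation
$$d\epsilon=2\epsilon\times\hs df-vJA+\nu\,\hs dv .$$
Let $u$ have potential $Y=\hat u\,\nu+T$, and take $v=\hat u$ and
$\epsilon=-u\nu-JT$. By (\ref{basic}) and (\ref{conj-eqn}), both sides equal
$$2u\,df-\hat u\,JA-\big(du+\la AJT,\cdot\,\ra\big)\,\nu .$$
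So the cousin conjugate of $\hat u$ is $-u$, and the two operations are inverse
up to sign.

They differ in what obstructs them. The cousin equation is twisted by the
spinning sphere connection, which has nontrivial holonomy in general, and for
this reason it is solved in \cite{KKR} on the simply connected half of a
coplanar surface. The equation $dY=\beta_u$ is untwisted. Its only obstructions
are the variations of the forces, and in genus zero these vanish for every
$L^2$ field.

\end{document}
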